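\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{On shearing and sparse equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz proved that a unipotent flow on a finite volume quotient of a simple Lie group equidistributes along polynomial times, outside a set whose Hausdorff codimension is bounded below uniformly in the lattice. We give a short proof, with an explicit bound. One integration by parts replaces the spectral analysis and the exponential sums, and Ratner's theorems are not needed.
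\end{abstract}
\maketitle

\section{Introduction}

By Bourgain's theorem \cite{Bou}, ergodic averages of a bounded function along polynomial times converge almost everywhere. For unipotent flows on homogeneous spaces, Shah \cite{Sh94} and Margulis \cite{Mar} conjectured that such averages converge at every point. In continuous time this holds by the theorems of Ratner \cite{Rat} and Shah \cite{Sh94}. In discrete time, Venkatesh \cite{Ven} treated the times $n^{1+\gamma}$, with $\gamma$ small, on compact quotients of $SL_2(\R)$. See \cite{And} for more recent progress. As far as we know, the case of the squares is open.

Katz \cite{Katz} showed that the exceptional points have positive Hausdorff codimension, with a bound that does not depend on the lattice. This uniformity is the difficult part, since the flow may mix with an arbitrarily small exponent. His proof compares the discrete averages with continuous ones in each irreducible representation of $SL_2(\R)$. It uses the Kirillov model, asymptotics of Bessel functions, van der Corput's lemma and Hua's inequality. The continuous averages are then handled by Ratner's theorems.

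Our proof rests on the fact that, however slowly correlations decay, those of certain \emph{derivatives} always decay like $1/t$.

\subsection*{Statement of the results}

Let $G$ be a connected Lie group with simple Lie algebra $\g$, and let $u_t=\exp(tE)$ be a non-trivial unipotent one-parameter subgroup. Let $\ell$ be the largest integer with $(\ad E)^\ell\neq0$. For a lattice $\Gamma\le G$, equidistribution in $X=G/\Gamma$ refers to the $G$-invariant probability measure $\mu$.

\begin{thm}\label{thm:main}
Let $p$ be a real polynomial of degree $d\ge1$. For every lattice $\Gamma\le G$,
\[
\dim_H\{x\in X \mid (u_{p(n)}x)_{n\ge1}\text{ is not equidistributed}\}\le \dim G-\frac1{d\ell}.
\]
\end{thm}

Since $\ell<\dim G$, this gives the main theorem of \cite{Katz} with $\sigma=1/(d\dim G)$. For the horocycle flow along the squares the bound is $2.75$ for all lattices. In \cite{Katz} it is $2.9$ in general, and $2.75$ when the spectral gap is optimal.

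We quote two results from dynamics: the Howe--Moore mixing theorem and, for non-uniform lattices only, the non-divergence theorem of Dani and Margulis. Both are qualitative, and neither concerns discrete times. They are stated in \S\ref{sec:limit}.

Several ideas come from earlier work. The covering argument, which we reprove, and the comparison with continuous time are those of \cite{Katz}. The passage to a slowly growing subsequence is used by Bourgain. Lemma~\ref{lem:shear} is a quantitative Mautner phenomenon; for $Z=E$ it is the familiar shearing, or commutator, estimate for horocycle flows \cite{Marcus,FU,Tie}. Proving invariance of limit measures by a law of large numbers for coboundaries follows Chaika--Eskin \cite{CE}, Shi \cite{Shi} and Khalil \cite{Kha}. Lemma~\ref{lem:haar} is Margulis' thickening argument, cf.\ \cite{KM}. What we add is the observation that the $1/t$ bound holds in all horospherical directions and suffices for both estimates in Proposition~\ref{prop:main}.

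\subsection*{Organization of the paper}
In \S\ref{sec:cover} we turn correlation bounds into dimension bounds. In \S\ref{sec:decay} we prove the $1/t$ estimate, and deduce that limit measures are invariant under a horospherical subgroup and are also limits of continuous averages. In \S\ref{sec:limit} we show that they equal $\mu$.

\section{Covering the points of divergence}\label{sec:cover}

The centre of $G$ meets $\Gamma$ in a subgroup of finite index \cite[Chapter~V]{Rag}. Dividing $G$ by this subgroup changes neither $X$ nor the flow, so we assume that the centre is finite.

An inner product on $\g$ defines a right-invariant Riemannian metric on $G$, and hence a metric on $X$. All functions are real valued, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mu)$. For $Z\in\g$ put $Zf(x)=\frac{d}{ds}\big|_{s=0}f(\exp(sZ)x)$. For $f,h\in C_c^\infty(X)$ and $g\in G$, the chain rule and the invariance of $\mu$ give
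\begin{equation}\label{eq:rules}
Z(f\circ g)=\big((\Ad(g)Z)f\big)\circ g,\qquad \langle Zf,h\rangle=-\langle f,Zh\rangle .
\end{equation}
Since $\Ad(u_t)$ is a polynomial of degree $\ell$ in $t$, the first identity bounds the Lipschitz constant:
\begin{equation}\label{eq:lip}
\Lip(f\circ u_t)\ll_f(1+|t|)^\ell .
\end{equation}
Implied constants may always depend on $G$, $\Gamma$, $E$ and $p$.

\begin{lem}\label{lem:cover}
Let $C,D\ge1$, and let $\xi_1,\xi_2,\dots$ be functions on $X$ with
\[
\|\xi_n\|_\infty\le C,\qquad \Lip(\xi_n)\le Cn^D,\qquad |\langle\xi_n,\xi_m\rangle|\le\frac{C}{m-n}\quad(n<m).
\]
Then $S_N=\frac1N\sum_{n=1}^N\xi_n$ tends to $0$ outside a set of Hausdorff dimension at most $\dim G-1/D$.
\end{lem}

\begin{proof}
Expanding the square gives $\|S_N\|_2^2\ll\log(2N)/N$. Let $N_j=\lfloor e^{\sqrt j}\rfloor$. As $N_{j+1}/N_j\to1$ and the $\xi_n$ are uniformly bounded, $S_{N_j}(x)\to0$ implies $S_N(x)\to0$. By countable stability of the dimension, it is enough to fix $\varepsilon>0$ and a compact set $K\subset X$, and to bound the dimension of
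\[
B=\limsup_{j\to\infty} B_{N_j},\qquad\text{where } B_N=\{x\in K\mid |S_N(x)|>\varepsilon\}.
\]

Put $\delta_N=\varepsilon/(2CN^D)$ and take a maximal $2\delta_N$-separated subset of $B_N$, with $M_N$ points. The open $\delta_N$-balls about these points are disjoint, each has measure $\gg_{K,\varepsilon}\delta_N^{\dim G}$, and $|S_N|>\varepsilon/2$ on them. By Chebyshev's inequality,
\[
M_N\,\delta_N^{\dim G}\ll_{K,\varepsilon}\log(2N)/N .
\]
The $2\delta_N$-balls about the same points cover $B_N$. For $\eta>0$ and $s=\dim G-1/D+\eta$ we obtain
\[
\sum_jM_{N_j}\delta_{N_j}^s\ll_{K,\varepsilon,\eta}\sum_jN_j^{-D\eta}\log(2N_j)<\infty .
\]
The balls belonging to any tail of this series cover $B$, so $B$ has zero $s$-dimensional Hausdorff measure.
\end{proof}

\section{Obtaining decay without a spectral gap}\label{sec:decay}

Rescaling $E$, we may assume that $p$ is monic. Replacing $p(t)$ by $p(t+n_0)$ for a large integer $n_0$ does not affect equidistribution, so we may also assume that $p'\ge1$ and $p''\ge0$ on $[0,\infty)$. Then
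\begin{equation}\label{eq:convex}
p(r)-p(s)\ge p'(s)(r-s)\ge r-s\qquad(0\le s\le r).
\end{equation}

By the Jacobson--Morozov theorem \cite[Theorem~10.3]{Kna}, $E$ belongs to an $\mathfrak{sl}_2$-triple $(E,H,F)$ with $[H,E]=2E$. For $k\in\mathbb Z$ let $\g_k$ be the $k$-eigenspace of $\ad H$, and write
\[
\g^+=\bigoplus_{k\ge1}\g_k,\qquad \g^{\le0}=\bigoplus_{k\le0}\g_k,\qquad a_r=\exp(rH).
\]
Thus $\g=\g^{\le0}\oplus\g^+$ and $E\in\g^+$.

\begin{lem}\label{lem:shear}
For $Z\in\g^+$, $f,h\in C_c^\infty(X)$ and $|t|\ge1$,
\[
|\langle(Zf)\circ u_t,h\rangle|\ll_{Z,f,h}1/|t| .
\]
\end{lem}

\begin{proof}
Suppose that we can write
\begin{equation}\label{eq:split}
Z=Y_1+\Ad(u_t)Y_2\qquad\text{with}\quad \|Y_1\|,\|Y_2\|\ll_Z1/|t| .
\end{equation}
Then \eqref{eq:rules} gives
\[
\langle(Zf)\circ u_t,h\rangle=\langle(Y_1f)\circ u_t,h\rangle-\langle f\circ u_t,Y_2h\rangle ,
\]
and the lemma follows from the Cauchy--Schwarz inequality.

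For $Z=E$, \eqref{eq:split} is just the identity $2tE=H-\Ad(u_t)H$. In general, let $\rho$ be the representation of $SL_2(\R)$ on $\g$ defined by the triple. We have
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}=bwb,\qquad
b=\begin{pmatrix}1&0\\1/t&1\end{pmatrix},\quad
w=\begin{pmatrix}0&t\\-1/t&0\end{pmatrix},
\]
so $\Ad(u_t)=\rho(bwb)$. Put $Y_1=Z-\rho(b)Z$ and $Y_2=\rho(b^{-1}w^{-1})Z$. Then $Y_1+\Ad(u_t)Y_2=Z$, and $\|Y_1\|\ll_Z1/|t|$ because $b=I+O(1/|t|)$. Finally, $w^{-1}$ is a fixed rotation times $\operatorname{diag}(1/t,t)$, and this diagonal matrix acts on $\g_k$ by $t^{-k}$. As $Z\in\g^+$, we get $\|Y_2\|\ll_Z1/|t|$.
\end{proof}

For $x\in X$ define probability measures on $X$ by
\[
\nu_{N,x}(f)=\frac1N\sum_{n=1}^Nf(u_{p(n)}x),\qquad
\lambda_{N,x}(f)=\frac1N\int_0^Nf(u_{p(s)}x)\,ds .
\]

\begin{prop}\label{prop:main}
There is a set $\mathcal E\subset X$ with $\dim_H\mathcal E\le\dim G-1/(d\ell)$ such that for all $x\notin\mathcal E$, $f\in C_c^\infty(X)$ and $Z\in\g^+$,
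\[
\text{\rm(a)}\quad\nu_{N,x}(Zf)\to0,\qquad\qquad
\text{\rm(b)}\quad\nu_{N,x}(f)-\lambda_{N,x}(f)\to0 .
\]
\end{prop}

\begin{proof}
Let $Z_1,\dots,Z_q$ be a basis of $\g^+$. The space $C_c^\infty(X)$ is separable for the norm $\|f\|_\infty+\sum_i\|Z_if\|_\infty$, since it embeds in $C_0(X)^{q+1}$. So it is enough to treat one $f$ and one $Z$. We apply Lemma~\ref{lem:cover} twice, with $D=d\ell$. In both cases the uniform bound is clear and the Lipschitz bound follows from \eqref{eq:lip}, so only the correlations need checking.

(a) Take $\xi_n=(Zf)\circ u_{p(n)}$. For $n<m$, Lemma~\ref{lem:shear} and \eqref{eq:convex} give
\[
|\langle\xi_m,\xi_n\rangle|=|\langle(Zf)\circ u_{p(m)-p(n)},Zf\rangle|\ll_{f,Z}\frac1{m-n}.
\]

(b) Take $\xi_n=\int_{n-1}^n(f\circ u_{p(n)}-f\circ u_{p(s)})\,ds$, and let $c(t)=\langle f\circ u_t,f\rangle$. Then $c'(t)=\langle(Ef)\circ u_t,f\rangle$, so $|c'(t)|\ll_f1/|t|$ for $|t|\ge1$ by Lemma~\ref{lem:shear}. For $s\ge0$ and $r\ge s+1$, \eqref{eq:convex} yields
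\[
\Big|\frac{\partial}{\partial s}\,c\big(p(s)-p(r)\big)\Big|\ll_f\frac{p'(s)}{p(r)-p(s)}\le\frac1{r-s}.
\]
Hence, for $m\ge n+2$ and $r\in[m-1,m]$,
\begin{align*}
|\langle\xi_n,f\circ u_{p(r)}\rangle|
&\le\int_{n-1}^n\big|c\big(p(n)-p(r)\big)-c\big(p(s)-p(r)\big)\big|\,ds\\
&\ll_f\frac1{m-n-1}.
\end{align*}
Now $\xi_m$ is a difference of two averages of such functions $f\circ u_{p(r)}$, so $|\langle\xi_n,\xi_m\rangle|\ll_f1/(m-n)$. For $m=n+1$ this bound is trivial.
\end{proof}

\section{Identifying the limit measures}\label{sec:limit}

Here are the two results that we quote.

\begin{thm}[Howe--Moore \cite{HM}]\label{thm:HM}
For $f,h\in L^2(\mu)$ we have $\langle f\circ a_r,h\rangle\to\mu(f)\mu(h)$ as $r\to\infty$.
\end{thm}

\begin{thm}[Dani--Margulis]\label{thm:DM}
There are a finite-dimensional representation $V$ of $G$, factoring through $\Ad$, and a set $\Lambda\subset V$ with the following properties.
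\begin{enumerate}
\item Bounded subsets of $\Lambda$ are finite, and no $v\in\Lambda$ is fixed by $G$.
\item For all $\varepsilon>0$ and $D\in\mathbb N$ there is a compact set $K\subset X$ as follows. Let $T>0$, and let $\Theta:\R\to G$ be continuous, with $\Ad\Theta$ a polynomial of degree at most $D$. Then either $\sup_{0\le t\le T}\|\Theta(t)v\|\le1$ for some $v\in\Lambda$, or
\[
|\{t\in[0,T]\mid\Theta(t)\Gamma\in K\}|\ge(1-\varepsilon)T .
\]
\end{enumerate}
\end{thm}

This form, valid for arbitrary lattices, is \cite[Theorems~2.1 and~2.2]{Sh96}; it is also restated in \cite[\S5]{Gor}. There $V=\bigwedge\g$, and $\Lambda$ is a finite union of orbits $\Gamma v_i$, where $v_i$ represents the Lie algebra of the unipotent radical of a proper parabolic subgroup, and this radical meets $\Gamma$ in a lattice. These orbits are closed and discrete by \cite[Theorem~3.4]{DM}. No $v_i$ is fixed by $G$, since $\g$ is simple. For compact $X$ one takes $\Lambda=\emptyset$ and $K=X$.

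\begin{lem}\label{lem:tight}
There is a set $\Sigma\subset X$ with $\dim_H\Sigma\le\dim G-1$ and the following property. For every $\varepsilon>0$ there is a compact set $K\subset X$ such that
\[
\liminf_{N\to\infty}\lambda_{N,x}(a_rK)\ge1-\varepsilon\qquad\text{for all }x\notin\Sigma\text{ and }r\ge0 .
\]
\end{lem}

\begin{proof}
Let $\Sigma=\{g\Gamma\mid Egv=0\text{ for some }v\in\Lambda\}$. For $v\in\Lambda$ the analytic map $g\mapsto Egv$ is not identically zero. Otherwise $v$ would be killed by the span of $\Ad(G)E$, which is a non-zero ideal and so equals $\g$. The zero set of this map therefore has dimension at most $\dim G-1$. As $\Lambda$ is countable, so does $\Sigma$.

Take $K$ from Theorem~\ref{thm:DM} with $D=d\ell$. Given $x=g\Gamma\notin\Sigma$ and $r\ge0$, put $\Theta(t)=a_{-r}u_{p(t)}g$. Only finitely many $v\in\Lambda$ satisfy $\|\Theta(0)v\|\le1$. For each of them $\Theta(t)v$ is a non-constant polynomial, because $Egv\ne0$, and so it is unbounded. Thus the second alternative holds for $T=N$ once $N$ is large. It says that $\lambda_{N,x}(a_rK)\ge1-\varepsilon$.
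\end{proof}

\begin{lem}\label{lem:haar}
Let $\nu$ be an $\exp(\g^+)$-invariant measure on $X$ of mass at most $1$. Suppose that for every $\varepsilon>0$ there is a compact set $K$ with $\nu(a_rK)\ge1-\varepsilon$ for all $r\ge0$. Then $\nu=\mu$.
\end{lem}

\begin{proof}
Fix $f\in C_c^\infty(X)$, $\varepsilon>0$ and the corresponding $K$. The implied constants below do not depend on $\varepsilon$ or $r$. The set
\[
\Omega=\{\exp Y\exp Z\mid Y\in\g^{\le0},\ \|Y\|\le\varepsilon,\ Z\in\g^+\}
\]
is a neighbourhood of the identity. Let $dg$ be the Haar measure on $G$ that induces $\mu$. Choose $\Phi\in C_c(G)$, non-negative, of integral $1$ and supported in $\Omega$. Put
\[
f_r(y)=\int_G\Phi(g)f(a_rga_{-r}y)\,dg .
\]

For $g\in\Omega$ and $r\ge0$ we have $a_rga_{-r}=\exp Y'\exp Z'$ with $\|Y'\|\ll\varepsilon$ and $Z'\in\g^+$. Since $f$ is Lipschitz and $\nu$ is invariant under $\exp Z'$,
\begin{equation}\label{eq:thick}
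\nu(f_r)=\nu(f)+O_f(\varepsilon).
\end{equation}

On the other hand, unfolding the integral gives
\[
f_r(a_rz)=\langle f\circ a_r,\Phi_z\rangle,\qquad\text{where}\quad
\Phi_{g_0\Gamma}(g\Gamma)=\sum_{\gamma\in\Gamma}\Phi(g\gamma g_0^{-1}).
\]
The functions $\Phi_z$ have integral $1$ and depend continuously on $z$ in $L^2(\mu)$, so $\{\Phi_z\mid z\in K\}$ is compact. The functions $f\circ a_r$ are bounded in $L^2(\mu)$, so the convergence in Theorem~\ref{thm:HM} is uniform for $h$ in this compact set. Hence $|f_r-\mu(f)|\le\varepsilon$ on $a_rK$ when $r$ is large. As $|f_r|\le\|f\|_\infty$ and $1-\varepsilon\le\nu(a_rK)\le\nu(X)\le1$, it follows that $\nu(f_r)=\mu(f)+O_f(\varepsilon)$. Comparing with \eqref{eq:thick} and letting $\varepsilon\to0$ gives $\nu(f)=\mu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\mathcal E\cup\Sigma$ has dimension at most $\dim G-1/(d\ell)$. Let $x$ lie outside it, and let $\nu$ be a weak-$*$ limit point of the measures $\nu_{N,x}$. It has mass at most $1$.

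By Proposition~\ref{prop:main}(a), for $Z\in\g^+$ and $f\in C_c^\infty(X)$,
\[
\frac{d}{ds}\,\nu\big(f\circ\exp(sZ)\big)=\nu\big(Z(f\circ\exp(sZ))\big)=0 .
\]
So $\nu$ is $\exp(\g^+)$-invariant. By Proposition~\ref{prop:main}(b), $\nu$ is also a limit point of the measures $\lambda_{N,x}$. Given $\varepsilon>0$, take $K$ from Lemma~\ref{lem:tight}. Each $a_rK$ is compact, so $\nu(a_rK)\ge1-\varepsilon$ for all $r\ge0$. Lemma~\ref{lem:haar} now gives $\nu=\mu$. Thus $\mu$ is the only limit point, and $\nu_{N,x}\to\mu$.
\end{proof}

\begin{rem}
If $X$ is compact, Lemma~\ref{lem:haar} applies with $K=X$, so Proposition~\ref{prop:main}(b) and Theorem~\ref{thm:DM} are not needed. Part (a) uses only that $p(m)-p(n)\ge m-n$ and $|p(n)|\ll n^d$. For uniform lattices, Theorem~\ref{thm:main} therefore holds for every strictly increasing sequence of integers that is $O(n^d)$.
\end{rem}

\end{document}
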